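\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\longrightarrow}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Multiple covers and their rigidity]{Multiple covers of higher genus curves in Calabi--Yau threefolds and their rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contribution of the multiple covers of a smooth curve $X$ to the Gromov--Witten invariants of a Calabi--Yau threefold can be read off from the normal bundle $N$, provided that these covers are rigid, that is, $N$ has no sections on them. Bryan and Pandharipande asked when this holds if $X$ has genus $g\geq 2$ and $N$ is general. We show that all covers of degree $d$ are rigid if and only if $d\leq 2$, or $g=2$ and $d\leq 5$. For $g\geq 3$ we find the least genus of a nonrigid triple cover and count the covers of that genus, and we obtain bounds in all higher degrees. We also answer a second question of Bryan and Pandharipande by constructing $2$-rigid curves of genus $2$ and $5$ on the general quintic threefold.
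\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An isolated curve $X$ in a Calabi--Yau threefold $Y$ contributes to the Gromov--Witten invariants of $Y$ through all of its multiple covers, and to count curves on $Y$ one has to separate these contributions from the rest. Let $N$ be the normal bundle of a smooth curve $X$. Following~\cite{BP01,BP06}, we say that $N$, or $X\subset Y$, is \emph{$(d,h)$-rigid} if $H^0(C,f^*N)=0$ for every stable map $f:C\la X$ of degree $d$ and genus $h$. It is \emph{$d$-rigid} if this holds for all $h$. When $N$ is $(d,h)$-rigid, the maps to $X$ form an open and closed part of the space of stable maps to $Y$, and their contribution is the integral of the top Chern class of a vector bundle determined by $N$.

A rational curve with normal bundle $\sheaf(-1)\oplus\sheaf(-1)$ is $d$-rigid for every $d$, and so is an elliptic curve with very general normal bundle~\cite{Pa99}. For a generic almost complex structure the analogous statement holds in every genus, by a theorem of Wendl~\cite{We23}.

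For algebraic curves of genus $g\geq 2$ much less is known. Bryan and Pandharipande~\cite{BP06} asked for which pairs $(d,h)$ a general stable bundle $N$ is $(d,h)$-rigid. They proved that a general $N$ is $2$-rigid, and that in genus $3$ no $N$ is $3$-rigid. They also asked for a curve of higher genus in a Calabi--Yau threefold whose normal bundle is $2$-rigid. The point here is to find one in a compact threefold, where $N$ cannot simply be prescribed. Many curves with $H^0(N)=0$ have been constructed since, for instance by Knutsen~\cite{Kn12} and Ran~\cite{Ra22}, but that condition concerns only $d=1$.

In this paper we determine all the degrees for which a general $N$ is $d$-rigid, on every curve of genus $g\geq2$, and we solve the existence problem. Put
\[
d(2)=5,\qquad d(g)=2\quad\text{for } g\geq 3 .
\]
The main result, Theorem~\ref{main}, is that a general stable bundle with canonical determinant is $d$-rigid exactly when $d\leq d(g)$.

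In section 1 we describe the covers on which a general $N$ has a section $s$. Theorem~\ref{isotropy} says that $s$ and $s^2$ both have trace zero. Thus the coordinates of $s$ span an isotropic subspace for the trace form, which is a strong restriction in small degree.

In section 2 we construct nonrigid covers for every $N$, and so bound from above the range in which rigidity can hold. Write $e=h-1-d(g-1)$, so that $e=0$ for \'etale covers. Corollary~\ref{upper} shows that for $d>d(g)$ rigidity fails whenever $e\geq4$, and that for large $d$ it fails whenever $e\geq 1$. It fails even for some \'etale covers.

In section 3 we prove the lower bounds. Besides Theorem~\ref{main}, we show that for $g\geq 3$ a general $N$ is $(3,h)$-rigid exactly when $h\leq 3g$, and that in genus $3g+1$ there are precisely $8\cdot 9^{g-3}\binom g3$ nonrigid triple covers. We also show that \'etale covers of a given degree are rigid on a general curve of large genus. These results do not settle every pair $(d,h)$. For a given $g$, the pairs left undecided are finitely many with $d\geq 4$ and $1\leq e\leq 3$, and some with $e=0$.

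Section 4 contains the examples. The general quintic threefold contains a curve of genus $2$ that is $d$-rigid for all $d\leq5$, and a curve of genus $5$ that is $2$-rigid.

\section{Structure of the covers}

We work over $\CC$. Throughout, $X$ is a smooth connected projective curve of genus $g\geq2$ with canonical bundle $K$, and $M_X$ is the moduli space of stable rank two bundles with determinant $K$. It is smooth and irreducible of dimension $3g-3$, with tangent space $H^1(\End_0N)$ at $N$. Every rank two bundle with determinant $K$ deforms to a stable one with the same determinant. ``General'' refers to a dense Zariski open set.

A \emph{cover} is a finite morphism $f:C\la X$ from a smooth connected curve. A \emph{multisection} of $N$ is a cover together with a nonzero $s\in H^0(C,f^*N)$. The two coordinates of $s$ in a rational frame of $N$ span a $\CC(X)$-subspace $W(s)\subset\CC(C)$, and we call its dimension the \emph{rank} of $s$. The \emph{excess} of a stable map of degree $d\geq1$ and genus $h$ is $e=h-1-d(g-1)$.

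The following construction, used in~\cite{BP06} for $g=3$, is the basic source of multisections.

\begin{example}\label{cyclic}
Let $L$ be a line bundle, $\phi:L\la N$ a nonzero map, and $\sigma$ a nonzero section of $L^3$ with divisor $D$. Let $C$ be the normalization of a component of the curve $y^3=\sigma$ in the total space of $L$. Then $s=\phi(y)$ is a multisection of rank one, and it vanishes over $D$.

Suppose that $\deg L=1$. If $D$ consists of three distinct points, then $C$ is a triple cover of genus $3g+1$, and so of excess $3$. If $D=2p+q$ with $p\neq q$, it is a triple cover of excess $2$. If $D=3p$, it is \'etale of degree $3$ or $1$.

When $C$ is a triple cover, the three values of $s$ over a general point are $v,\zeta v,\zeta^2v$, with $\zeta$ a primitive cube root of unity. Hence both $s$ and $s^2$ have trace zero. \qed
\end{example}

We will see that for general $N$ the last property is shared by all multisections. We first need three lemmas.

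\begin{lemma}\label{stable}
Let $N$ be a vector bundle on $X$.
\begin{enumerate}
\item If $H^0(C,f^*N)\neq0$ for a stable map $f$ of positive degree, then the normalization of some component of $C$ carries a multisection of $N$.
\item A stable map of positive degree has excess $e\geq 0$, with equality only for \'etale covers.
\item Suppose that $N$ has a multisection $s$ of degree $d_1$ and excess $e_1$ such that $s$ has a zero. Then $N$ is not $(d,h)$-rigid if $d=d_1$ and $e\geq e_1$, or if $d>d_1$ and $e\geq e_1+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A section of $f^*N$ is constant on each connected contracted subcurve. So it is zero if it is zero on all the other components, which gives (1).

Let the components of $C$ have geometric genus $g_i$, degree $d_i$, and $n_i$ preimages of nodes. Then $2h-2=\sum(2g_i-2+n_i)$. A contracted component contributes a positive number, and any other contributes at least $d_i(2g-2)+n_i$, with equality only if it is unramified. This gives (2).

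For (3), if $d>d_1$ attach a connected \'etale cover of degree $d-d_1$ at a zero of $s$, and extend $s$ by zero. This raises the excess by one. To raise it further, attach a contracted smooth curve of positive genus at a smooth point and extend $s$ by a constant.
\end{proof}

\begin{lemma}\label{closed}
Let $(X_t,N_t)_{t\in T}$ be a family of smooth curves with rank two bundles over a variety $T$, and fix $d$.
\begin{enumerate}
\item The multisections of degree at most $d$ for which $C$ maps birationally to its image in the total space of $N_t$ are parametrized by a scheme of finite type.
\item The set of $t$ for which $N_t$ has a multisection of degree at most $d$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a line bundle $A$ on the family, of relative degree $a>0$, such that every $N_t^\vee\otimes A_t$ is globally generated. Given a multisection as in (1), a general map $N_t\la A_t$ separates its values over a general point. So $C$ is birational to a curve of degree at most $d$ over $X_t$ in the total space of $A_t$, and its genus is at most $d(g-1)+1+a\binom d2$. This proves (1).

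Every multisection is pulled back from the normalization of its image. Hence the set in (2) is constructible, and it remains to show that it is closed under specialization. Let $R$ be a discrete valuation ring over $T$. After a finite extension of $R$, we may suppose that the generic fiber of $X_R$ has a multisection $s$ of degree at most $d$. Its power sums $p_j=\Tr(s^j)$, $1\leq j\leq d$, are sections of $S^jN$ on the generic fiber, and by Newton's identities they are not all zero.

After a ramified extension of $R$, we can multiply $s$ by a power of the uniformizer so that all $p_j$ extend to $X_R$ and one of them is nonzero on the special fiber. By Newton's identities again, the coordinates of $s$ are then integral over $\sheaf_{X_R}$. So $s$ extends to the normalization $\mathcal C$ of $X_R$ in the function field of the cover, which is finite and flat over $X_R$. If $s$ vanished on the reduced special fiber of $\mathcal C$, its coordinates would be nilpotent on the special fiber, and all $p_j$ would vanish there. Hence some component of the special fiber gives a multisection, of degree at most $d$.
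\end{proof}

We use part (1) in the following way. Suppose that a dense set of $N\in M_X$ has multisections as in (1) with some constructible property. Then there are a smooth irreducible variety $B$, a bundle $\N$ on $X\times B$ inducing an \'etale map $B\la M_X$, a smooth family of curves $\mathcal C\la B$, a finite morphism $F:\mathcal C\la X\times B$ over $B$, and a section $s$ of $F^*\N$, such that each fiber $s_b$ is a multisection with that property. We call this a \emph{dominant family}.

The next lemma is the usual count of extensions, as in~\cite{BP06}.

\begin{lemma}\label{count}
Let $L$ be a line bundle of degree $\ell\geq0$. Consider the pairs $(N,[\phi])$ with $N\in M_X$ and $[\phi]\in\p\Hom(L,N)$, such that the divisor of zeros of $\phi$ has degree $j$. They form a family of dimension at most $3g-4-2\ell-j$.
\end{lemma}

\begin{proof}
The saturation $L'$ of $L$ in $N$ depends on $j$ parameters, and $\deg L'=\ell+j<g-1$ by stability. The pair is determined by $L'$, the divisor of zeros, and a point of $\p H^1(L'^2\otimes K^{-1})$. By Riemann--Roch this projective space has dimension $3g-4-2(\ell+j)$.
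\end{proof}

\begin{theorem}\label{isotropy}
Fix $d$, and let $N\in M_X$ be general. Then every multisection $s$ of $N$ of degree at most $d$ satisfies
\[
\Tr(s)=0\in H^0(X,N),\qquad \Tr(s^2)=0\in H^0(X,S^2N).
\]
\end{theorem}

The proof extends to moving covers the obstruction computation behind the symmetric Petri map of Mukai~\cite{Mu95} and Bertram--Feinberg~\cite{BF98}.

\begin{proof}
By Lemma~\ref{count} we have $H^0(N)=0$, so $\Tr(s)=0$. Pulling back a multisection to a larger cover multiplies $\Tr(s^2)$ by a positive integer. So it is enough to show that $\Tr(s_b^2)=0$ in every dominant family.

Define a pairing
\[
\End\N\otimes S^2\N\la\det\N,\qquad
\langle A,uv\rangle=\tfrac12(u\wedge Av+v\wedge Au).
\]
It kills the scalar endomorphisms and is perfect on $\End_0\N\otimes S^2\N$. Cover $X\times B$ by open sets $U_\alpha$ with frames of $\N$. Let $\nabla_\alpha$ be the connection for which the frame on $U_\alpha$ is flat, and put $A_{\alpha\beta}=\nabla_\alpha-\nabla_\beta$. Set
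\begin{equation}\label{theta}
\Theta_\alpha=\Tr\bigl(s\wedge (F^*\nabla_\alpha)s\bigr).
\end{equation}
The trace of a regular $1$-form under a finite surjective morphism of smooth varieties is regular. Indeed, it is enough to check this in codimension one, where the morphism is analytically of the form $(w,t)\mapsto(w^n,t)$. Hence $\Theta_\alpha$ is a regular section of $\det\N\otimes\Omega^1_{X\times B}$ on $U_\alpha$, even though the branch points move with $b$. On overlaps,
\begin{equation}\label{cocycle}
\Theta_\alpha-\Theta_\beta=\Tr(s\wedge A_{\alpha\beta}s)=\langle A_{\alpha\beta},\Tr(s^2)\rangle .
\end{equation}

Fix $b\in B$ and $v\in T_bB$, and contract~\eqref{cocycle} with $v$ along $X\times\{b\}$. The cocycle $A_{\alpha\beta}(v)$ represents, up to sign, the Kodaira--Spencer class $\kappa(v)$ of $\N$, and the left side becomes a coboundary with values in $\det N_b=K$. Therefore
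\[
\langle\kappa(v),\Tr(s_b^2)\rangle=0\in H^1(X,K).
\]
Since $B\la M_X$ is \'etale, the classes $\kappa(v)$ fill $H^1(\End_0N_b)$. By Serre duality, $\Tr(s_b^2)=0$.
\end{proof}

\begin{corollary}\label{rank}
With assumptions as in the theorem, a multisection of degree $n\leq d$ has rank at most $(n-1)/2$. In particular $n\geq3$. If $n=3$, then it arises as in Example~\ref{cyclic}, from a divisor $D$ whose multiplicities are at most $2$.
\end{corollary}

\begin{proof}
The trace form is nondegenerate on the space of elements of $\CC(C)$ of trace zero, which has dimension $n-1$ over $\CC(X)$. By the theorem $W(s)$ is a totally isotropic subspace of it, and the bound follows.

If $n=3$, then $W(s)$ is spanned by one element $y$ with $\Tr(y)=\Tr(y^2)=0$. So $y^3\in\CC(X)$ and $y\notin\CC(X)$, and the cover is cyclic. Let $L^{-1}=W(s)\cap f_*\sheaf_C$. Then $s$ is a section of $N\otimes L^{-1}$, and cubing gives a map $L^{-3}\la\sheaf_X$. Its divisor $D$ has multiplicities at most $2$ because $C$ is normal.
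\end{proof}

\section{Upper bound}

In this section $N$ is an arbitrary rank two bundle of degree $2g-2$. The first theorem shows that Example~\ref{cyclic} can always be carried out with $\deg L=1$ when $g\geq3$. The case $g=3$ is due to Bryan and Pandharipande~\cite[Theorem 2.3]{BP06}.

\begin{theorem}\label{triple}
If $g\geq3$, there is a line bundle $L$ of degree $1$ with $H^0(L^3)\neq0$ and $\Hom(L,N)\neq0$.
\end{theorem}

\begin{proof}
We use the standard Chern class method of Brill--Noether theory~\cite[Chapter VII]{ACGH}. Let $\theta$ be the class of the theta divisor, and let
\[
Z=\{L\in\Pic^1(X): H^0(L^3)\neq0\}.
\]
This is the inverse image of $W_3\subset\Pic^3(X)$ under the \'etale map $L\mapsto L^3$. It has pure dimension $3$, and by Poincar\'e's formula its class is $9^{g-3}\theta^{g-3}/(g-3)!$.

Let $\mathcal L$ be a Poincar\'e bundle on $X\times\Pic^1(X)$, normalized at a point of $X$. The derived direct image of $N\otimes\mathcal L^{-1}$ on $\Pic^1(X)$ is represented by a map of vector bundles $u:F_0\la F_1$, whose kernel at $L$ is $\Hom(L,N)$. Grothendieck--Riemann--Roch gives $\mathrm{ch}(F_1-F_0)=2+2\theta$ in cohomology, so that $c(F_1-F_0)=e^{2\theta}$. As $\theta^g=g!$, we get
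\begin{equation}\label{porteous}
\int_Zc_3(F_1-F_0)=\frac{(2\theta)^3}{3!}\cdot\frac{9^{g-3}\theta^{g-3}}{(g-3)!}=8\cdot9^{g-3}\binom g3 .
\end{equation}
If $u$ were injective at every point of $Z$, its cokernel on $Z$ would be a vector bundle of rank two, and this number would be zero.
\end{proof}

Next we remove the ramification, at the cost of a large degree. The argument adapts Raynaud's construction of bundles without theta divisor from multiples of the principal polarization~\cite{Ray82}. In genus two, \'etale covers on which line bundles have unexpected sections were found in a different way by Landesman and Litt~\cite{LL24}.

\begin{theorem}\label{etale}
There is a connected \'etale cover $\widetilde X\la X$, of a degree $d_0$ depending only on $g$, on which the pullback of every $N$ has a nonzero section with a zero.
\end{theorem}

\begin{proof}
The condition $\deg N=2g-2$ is preserved under \'etale pullback. So after passing to an \'etale double cover if $g=2$, we may assume $g\geq3$. By Theorem~\ref{triple}, $N$ contains a line bundle $L$ of degree $1$. It is enough to find $\widetilde X$ on which every such $L$ has a nonzero section.

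Embed $X$ in its Jacobian $J$, and let $\Theta$ be a symmetric theta divisor. Let $X_1\subset J$ be the inverse image of $X$ under multiplication by $g$, and let $\pi:X_1\la X$ be the induced map. It is \'etale, and $X_1$ is connected because $\pi_1(X)\la\pi_1(J)$ is surjective. Let $\widetilde X\la X_1$ be the \'etale cover with group $H_1(X_1,\ZZ/g)$. Every $g$-torsion line bundle on $X_1$ becomes trivial on $\widetilde X$.

Since $\Theta\cdot X=g$ and $\Pic^0(J)\cong\Pic^0(X)$, there is $\beta\in\Pic^0(J)$ with $(\sheaf(\Theta)\otimes\beta)|_X\cong L^g$. Put $A=\sheaf(g\Theta)\otimes\beta$. The pullback of $\sheaf(\Theta)\otimes\beta$ under multiplication by $g$ is $A^g$. Hence $A|_{X_1}\otimes\pi^*L^{-1}$ is $g$-torsion, and $A$ and $L$ have the same pullback to $\widetilde X$. But $A$ is a translate of $\sheaf(g\Theta)$, and so is globally generated.
\end{proof}

\begin{corollary}\label{upper}
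Let $d>d(g)$ and $e=h-1-d(g-1)$. No rank two bundle of degree $2g-2$ is $(d,h)$-rigid in any of the following cases.
\begin{enumerate}
\item $e\geq4$.
\item $e=3$ and $3$ divides $d$.
\item $e\geq1$ and $d\geq d_0$.
\item $e=0$ and $d_0$ divides $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X'\la X$ be a connected \'etale cover of degree $m$ and genus at least $3$. Apply Theorem~\ref{triple} and Example~\ref{cyclic} to the pullback of $N$ to $X'$. Composition with an \'etale map does not change the excess. So $N$ has a multisection with a zero, either of degree $3m$ and excess at most $3$, or of degree $m$ and excess $0$. Now Lemma~\ref{stable}(3) gives (2) on taking $m=d/3$. It gives (1) on taking $m=1$ if $g\geq3$, and $m=2$ if $g=2$.

Part (3) follows from Theorem~\ref{etale} and the same lemma. For (4), take a connected \'etale cover of $\widetilde X$ of degree $d/d_0$.
\end{proof}

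\section{Lower bound}

We now show that for general $N$ the multisections of the previous section have the least possible degree.

\begin{theorem}\label{main}
Let $X$ be any smooth curve of genus $g\geq2$, and let $N\in M_X$ be general. Then $N$ is $d$-rigid if and only if $d\leq2$, or $g=2$ and $d\leq5$.
\end{theorem}

\begin{proof}
For $d>d(g)$, rigidity fails by Corollary~\ref{upper}. By Lemma~\ref{stable}(1) it remains to show that $N$ has no multisection of degree at most $d(g)$. For $g\geq3$ this is contained in Corollary~\ref{rank}, and was first proved in~\cite[Theorem 2.2]{BP06}. So let $g=2$.

A multisection of rank one is a section of $f^*L$ for a line subbundle $L\subset N$. By stability $\deg L\leq0$, so $f^*L$ is trivial. Taking norms, $L^{\deg f}$ is trivial. There are finitely many such $L$ with $\deg f\leq5$, and by Lemma~\ref{count} a general $N$ contains none of them. By Corollary~\ref{rank}, the only multisections left to exclude have degree $5$ and rank $2$.

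Suppose that there is a dominant family of these, over a base $B$ of dimension $3$. After shrinking $B$, no $N_b$ has a multisection of rank one and degree $5$. We will show that the image of $B$ in $M_X$ has dimension at most $2$.

We use Klein's description of the quintic equation by the icosahedron~\cite{Kl84}. Let $V\subset\CC^5$ be the hyperplane $\sum x_i=0$, with the form $(x,y)=\sum x_iy_i$. The variety $\Lambda$ of isotropic planes in $V$ consists of two copies of $\p^1$. Odd permutations have determinant $-1$ on $V$ and interchange the two copies. The group $A_5$ is simple and acts irreducibly on $V$, so it acts faithfully on each copy. Hence $S_5$ acts generically freely on $\Lambda$, and $\Lambda/S_5\cong\p^1$.

Number the five points of $C_b$ over a general $x\in X$. By Theorem~\ref{isotropy}, the values of the two coordinates of $s_b$ at these points span an isotropic plane in $V$. Forgetting the numbering, we obtain a morphism
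\[
j_b:X\la\Lambda/S_5\cong\p^1 .
\]

\textbf{Claim 1.} \emph{The map $j_b$ is not constant. It determines the cover $C_b$ and the subspace $W(s_b)$ up to isomorphism over $X$.}

If $j_b$ is constant, the plane is locally constant in $x$. So the monodromy group $G\subset S_5$ of the cover fixes a point of $\Lambda$. Then $G\subset A_5$, and $G$ is a finite group of automorphisms of $\p^1$ with a fixed point, hence cyclic. As it is transitive, $G=\ZZ/5$ and the cover is Galois. An eigenvector of $G$ in $H^0(C_b,f_b^*N_b)$ is then a multisection of rank one, which we have excluded.

Therefore $j_b$ maps a dense open subset of $X$ into the locus over which $\Lambda\la\Lambda/S_5$ is an $S_5$-torsor. Over this subset, the torsor of numberings of the fibers of $C_b$ maps equivariantly to $\Lambda$, so it is the pullback of $\Lambda$ by $j_b$. The cover is associated to this torsor, and $W(s_b)$ comes from the tautological bundle on $\Lambda$. This proves Claim 1.

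Let $N'_b$ be the dual of $W(s_b)\cap f_{b*}\sheaf_{C_b}$. Then $N'_b\subset N_b$ is a subsheaf of finite colength $\ell$, and $s_b$ is a section of $f_b^*N'_b$. After shrinking $B$, the number $\ell$ is constant, the $N'_b$ form a vector bundle $\N'$ on $X\times B$, and $b\mapsto j_b$ is a morphism $\mathbf j:B\la\mathrm{Mor}(X,\p^1)$. By Claim 1, the isomorphism class of $N'_b$ is constant on the fibers of $\mathbf j$.

\textbf{Claim 2.} \emph{$\ell\leq1$.}

On the Galois closure of $C_b$, the five conjugates of $s_b$ are sections of the pullback of $N'_b$. Since $s_b$ has rank two, two of them have a nonzero wedge product. Hence $\deg N'_b\geq0$. If the degree is zero, these two sections trivialize the pullback, and the other three are combinations of them with constant coefficients. Then $j_b$ is constant, contrary to Claim 1. So $2-\ell=\deg N'_b\geq1$.

\textbf{Claim 3.} \emph{The differential of $\mathbf j$ at $b$ has rank at most $h^0(\det N'_b)$.}

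Define forms $\Theta_\alpha$ by~\eqref{theta}, using frames of $\N'$ in place of $\N$. Since $\Tr(s^2)=0$, equation~\eqref{cocycle} shows that they glue to a global form. Contracting it with tangent vectors of $B$ gives a linear map
\[
\vartheta:T_bB\la H^0(X,\det N'_b).
\]
It is enough to show that $\vartheta(v)=0$ implies $d\mathbf j(v)=0$. Near a general point of $X\times\{b\}$, the coordinates of $s$ in a frame of $\N'$ are two holomorphic functions $s_1,s_2$ with values in $V$. Let $\dot s_1,\dot s_2$ be their derivatives along $v$. Differentiating $(s_i,s_k)=0$ gives
\[
(s_i,\dot s_k)+(s_k,\dot s_i)=0\qquad(1\leq i,k\leq2),
\]
while $\vartheta(v)=0$ says that $(s_1,\dot s_2)-(s_2,\dot s_1)=0$. Hence $(s_i,\dot s_k)=0$ for all $i,k$. An isotropic plane in $V$ is its own orthogonal complement, so $\dot s_1$ and $\dot s_2$ lie in the span of $s_1$ and $s_2$. Thus the plane does not move to first order, and $d\mathbf j(v)=0$. This proves Claim 3.

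If $\ell=0$, the image of $\mathbf j$ has dimension at most $h^0(K)=2$, and $N_b=N'_b$ is constant on the fibers. If $\ell=1$, then $\det N'_b=K(-x)$ for a unique point $x$, so the image of $\mathbf j$ has dimension at most $h^0(K(-x))=1$. Along a fiber of $\mathbf j$, the bundle $N_b$ is an elementary modification of a fixed bundle at the fixed point $x$, and these are parametrized by $\p^1$. In both cases the image of $B$ in $M_X$ has dimension at most $2$. This contradiction proves the theorem.
\end{proof}

For $g\geq3$ the first degree in which rigidity fails is $3$, and there the genus bound of Corollary~\ref{upper} is sharp too.

\begin{theorem}\label{three}
Let $g\geq3$, and let $N\in M_X$ be general.
\begin{enumerate}
\item $N$ is $(3,h)$-rigid if and only if $h\leq3g$.
\item Up to isomorphism there are exactly $8\cdot9^{g-3}\binom g3$ stable maps $f$ of degree $3$ and genus $3g+1$ with $H^0(f^*N)\neq0$. They are smooth cyclic covers branched at three points.
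\end{enumerate}
\end{theorem}

\begin{proof}
Rigidity fails for $h\geq3g+1$ by Corollary~\ref{upper}. Let $f$ be a stable map of degree $3$ and genus $h\leq3g+1$ with $H^0(f^*N)\neq0$. By Lemma~\ref{stable}(1) and Corollary~\ref{rank}, the normalization $C$ of one of its components is a cyclic triple cover. It is given by $L^3\cong\sheaf(D)$, where $\Hom(L,N)\neq0$ and $D$ has multiplicities at most $2$.

If $D$ is supported at $n$ points, then $C$ has genus $3g-2+n$, so $n\leq3$. As $\deg D=3\deg L$, the possibilities for $(n,\deg L)$ are
\[
(0,0),\qquad(2,1),\qquad(3,2),\qquad(3,1).
\]
The bundle $L$ depends on at most $n$ parameters. By Lemma~\ref{count}, the bundles $N$ that occur form a family of dimension at most $3g-4+n-2\deg L$. In the first three cases this is less than $3g-3$. So $n=3$, $\deg L=1$, and $C$ has genus $3g+1$. It follows that $h=3g+1$, which proves (1). By stability $C$ is the whole domain of $f$.

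For (2) we use the notation of the proof of Theorem~\ref{triple}. Let $\Delta\subset Z$ be the degeneracy scheme of $u$. Let $Z^\circ\subset Z$ be the open set where $|L^3|$ consists of a single divisor and this divisor is reduced. Then $Z^\circ$ is smooth, and $Z\setminus Z^\circ$ has dimension at most $2$. By Lemma~\ref{count}, for general $N$ we have $\Delta\subset Z^\circ$, and every nonzero map $L\la N$ with $L\in Z$ is the inclusion of a subbundle.

The triples $(L,N,[\phi])$ with $L\in Z^\circ$ and $\phi$ the inclusion of a subbundle form an open subset $P$ of a projective bundle over $Z^\circ$, with fibers $\p H^1(L^2\otimes K^{-1})$. Thus $P$ is smooth of dimension $3g-3$. By generic smoothness, the fiber of $P\la M_X$ over a general $N$ is finite and reduced. Finiteness gives $\dim\Hom(L,N)=1$ for $L\in\Delta$. A tangent vector to $\Delta$ is then a first order deformation of $(L,[\phi])$ with $N$ fixed, that is, a tangent vector to this fiber. So $\Delta$ is finite and reduced, and by Porteous' formula the number of its points is given by~\eqref{porteous}.

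Each point of $\Delta$ gives one cover by Example~\ref{cyclic}. Conversely the cover determines $L$, since the nontrivial eigensheaves of $f_*\sheaf_C$ have degrees $-1$ and $-2$, and $L^{-1}$ is the first of them.
\end{proof}

Finally we show that \'etale covers as in Theorem~\ref{etale} cannot be found in bounded degree.

\begin{proposition}\label{smalletale}
For every $d$ there is a number $g_0$ with the following property. If $X$ is a general curve of genus $g\geq g_0$ and $N\in M_X$ is general, then $N$ is $(d,d(g-1)+1)$-rigid.
\end{proposition}

Fix a finite group $G$ and an irreducible representation $U$ of $G$. Let $\Sigma_g$ be the closed oriented surface of genus $g$. A surjection $\psi:\pi_1(\Sigma_g)\la G$ defines a flat bundle $E_\psi$ with fiber $U$ on every marked curve $X$ of genus $g$. Let $k(\psi)$ be the minimum of $h^0(E_\psi\otimes L)$ over all marked curves $X$ and all $L\in\Pic^{g-1}(X)$. It depends only on the orbit of $\psi$ under the mapping class group. The $G$-covers in one orbit form an irreducible space, finite over the moduli space of curves. So for general $X$ and general $L$ we have $h^0(E_\psi\otimes L)=k(\psi)$ for all $\psi$.

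The \emph{stabilization} $\psi^+:\pi_1(\Sigma_{g+1})\la G$ is obtained by adding a handle with trivial monodromy. We need the following two lemmas.

\begin{lemma}[Dunfield--Thurston {\cite[Proposition 6.16]{DT06}}]\label{dt}
If $g>|G|$, then every surjection $\pi_1(\Sigma_g)\la G$ is equivalent under the mapping class group to a stabilization.
\end{lemma}

\begin{lemma}\label{handle}
We have $k(\psi^+)\leq\max\{k(\psi)-1,0\}$.
\end{lemma}

\begin{proof}
Write $E=E_\psi$ and $k=k(\psi)$, and choose $X$ and $L$ with $h^0(E\otimes L)=k$. On a small disc in $X$ fix a coordinate, a trivialization of $L$, and a flat trivialization of $E$. For two distinct points $x,y$ of the disc, let $X_0$ be the nodal curve obtained by identifying $x$ and $y$. Glue $E$ by its flat trivialization to a bundle $E_0$ on $X_0$. Glue $L(x)$ by a scalar $\lambda\neq0$ to a line bundle $L_\lambda$ of degree $g$, in such a way that
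\[
H^0(X_0,E_0\otimes L_\lambda)=\ker\bigl(\mathrm{res}_x-\lambda\,\mathrm{ev}_y:H^0(X,E\otimes L(x))\la U\bigr).
\]
The bundles $E_0$ and $L_\lambda$ extend to a smoothing of $X_0$, and on the nearby fibers the monodromy is $\psi^+$. By semicontinuity, $k(\psi^+)$ is at most the dimension of this kernel. For $\lambda=0$ the kernel is $H^0(E\otimes L)$, so for general $\lambda$ it has dimension at most $k$. This settles the case $k=0$.

Let $k>0$. As $\chi(E\otimes L)=0$, there are nonzero sections $t\in H^0(E\otimes L)$ and $\alpha\in H^0(E^\vee\otimes K\otimes L^{-1})$. By analytic continuation, the span of the values of $t$ on the disc is invariant under the monodromy, so it is all of $U$. We can therefore choose $x$ and $y$ with $\langle\alpha(x),t(y)\rangle\neq0$.

Suppose that the kernel has dimension $k$ for general $\lambda$. Then its dimension is constant near $\lambda=0$, so $t$ extends to an element $t+\lambda t_1+\cdots$ of it. This gives $\mathrm{res}_x t_1=t(y)$. The rational $1$-form $\langle\alpha,t_1\rangle$ then has a single pole, with nonzero residue $\langle\alpha(x),t(y)\rangle$. This contradicts the residue theorem.
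\end{proof}

\begin{proof}[Proof of Proposition~\ref{smalletale}]
There are finitely many surjections $\psi$ in genus $|G|+1$. By Lemma~\ref{dt}, every $\psi$ in higher genus is equivalent to an iterated stabilization of one of them. By Lemma~\ref{handle}, $k(\psi)=0$ for all $\psi$ once $g$ is large. Choose $g_0$ so that this holds for all subgroups $G\subset S_d$ and all their irreducible representations.

By Lemma~\ref{stable}(2), the stable maps in question are the finitely many \'etale covers $f$ of degree $d$. Each $f_*\sheaf_C$ is a direct sum of bundles $E_\psi$. So for general $X$ and general $L\in\Pic^{g-1}(X)$, the bundle $L\oplus(K\otimes L^{-1})$ has no sections on any of these covers. By semicontinuity the same holds for a general $N\in M_X$.
\end{proof}

\section{An Example}

In this section we show that a general quintic threefold $Y\subset\p^4$ contains
\begin{enumerate}
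\item a smooth curve of genus $2$ and degree $6$ that is $d$-rigid for all $d\leq5$, and
\item a smooth curve of genus $5$ and degree $8$ that is $d$-rigid for all $d\leq2$.
\end{enumerate}
By Corollary~\ref{upper}, neither bound on $d$ can be improved.

Let $X\subset\p^4$ be a curve of genus $2$ embedded by a complete linear system of degree $6$, or a smooth complete intersection of three quadrics. Let $\I$ be its ideal sheaf and $N_\p$ its normal bundle in $\p^4$. In both cases $\I$ is generated by quadrics. In the first case this holds because the degree is at least $2g+2$~\cite{SD72}.

We use the following theorem of Bertram, Ein and Lazarsfeld~\cite{BEL91}. If a smooth variety of codimension $c$ in $\p^r$ is cut out scheme theoretically by hypersurfaces of degrees $d_1\geq d_2\geq\cdots$, then $H^i(\I^a(k))=0$ for $i\geq1$ and $k\geq ad_1+d_2+\cdots+d_c-r$. In our case it gives
\begin{equation}\label{bel}
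H^1(\p^4,\I^2(5))=0 .
\end{equation}

\textbf{Claim.} \emph{Every $N\in M_X$ is the normal bundle of $X$ in a smooth quintic threefold.}

A semistable bundle of slope greater than $2g-1$ is globally generated. In genus $2$, the bundle $N_\p$ is a quotient of $\sheaf_X(1)^{5}$, and $N^\vee(1)$ has slope $5>3$. In genus $5$, we have $N_\p=\sheaf_X(2)^{3}$, and $N^\vee(2)$ has slope $12>9$. So in both cases $N^\vee\otimes N_\p$ is globally generated.

The $3\times2$ matrices of rank less than two have codimension two. Hence a general map $N\la N_\p$ is injective on every fiber. Since $\det N_\p=K(5)$ and $\det N=K$, we get an exact sequence
\[
0\la N\la N_\p\la\sheaf_X(5)\la0 .
\]
The surjection is a nowhere vanishing section of $(\I/\I^2)(5)$. By~\eqref{bel} it lifts to a quintic form $Q\in H^0(\I(5))$.

For any $Q'\in H^0(\I^2(5))$, the quintic $Q+Q'=0$ is smooth along $X$, and the normal bundle of $X$ in it is $N$. The sheaf $\I^2(5)$ is globally generated, so the linear system spanned by $Q$ and $H^0(\I^2(5))$ has no base points outside $X$. By Bertini's theorem its general member is also smooth away from $X$. This proves the claim.

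Now take $N$ general, and let $Y_0$ be a quintic given by the claim. By the proof of Theorem~\ref{main}, $N$ has no multisection of degree at most $d(g)$. In particular $H^0(N)=0$, and as $\chi(N)=0$ we also have $H^1(N)=0$. So the relative Hilbert scheme of the family of all smooth quintics is \'etale over the base at $[X\subset Y_0]$, and $X$ deforms to a smooth curve on the general quintic. By Lemma~\ref{closed}(2), the normal bundle of the general deformation still has no multisection of degree at most $d(g)$. By Lemma~\ref{stable}(1) it is $d$-rigid for all $d\leq d(g)$, which proves (1) and (2).

\end{document}
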